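# Minimal time for the creation of NOON states with ultracold atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shortest time in which $N$ bosons on a few lattice sites can be turned from a condensate into a NOON state. The setting is the Bose-Hubbard model with fixed interaction $U$ and freely adjustable hopping rates and site energies. For any fixed number of wells, every protocol whose fidelity tends to one at large $N$ lasts at least $(2-o(1))\,\hbar\ln N/(NU)$. We construct a three-well protocol that attains this time, so the constant 2 is sharp. It is exactly twice the time needed to reach Heisenberg scaling of the quantum Fisher information. Both bounds are proved for the full many-body dynamics.

---

A NOON state puts $N$ bosons into a superposition of being all in one mode and all in another. It has the highest phase sensitivity available with $N$ particles [1], but the loss of a single particle destroys its coherence. The preparation time is therefore a central figure of merit.

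With ultracold atoms, NOON states can form through collective tunneling, which is exponentially slow in $N$. Dengis, Wimberger, and Schlagheck [2] obtained an exponential gain in speed by combining geodesic and counterdiabatic driving in three wells. Their method has since been extended to more modes [3] and to vortex states [4]. It relies on a perturbatively isolated few-level manifold and is aimed at small atom numbers.

Other methods use the whole spectrum. In two modes, the interaction alone yields an exact cat state after the time $\pi\hbar/(2U)$ [5]. Motion along a separatrix splits a condensate in the shorter time $T_c\simeq\hbar\ln(8N)/(NU)$ [6], but with poor NOON fidelity. Lapert, Ferrini, and Sugny [7] found numerically that optimized pulses reach high fidelity after 7 to 10 times $T_c$. They saw this factor decrease with $N$ and left its dependence on $N$ open.

For qubits with all-to-all couplings, Zhang, Hu, and Liu [8] produced GHZ-like states in a time $O(\ln N/N)$. Yin [9] gave a numerically accurate GHZ encoding in a time $O(\ln^2N/N)$, together with a lower bound of order $\ln N/N$ for encoding. The strongest result we know is that of Shou, Mooney, Upadhyaya, and Gorshkov [10], who prove GHZ encoding with vanishing error in a time $O(\ln N/N)$. They use a control qubit and two separately addressed registers, and they do not determine the optimal prefactor.

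Here we find the optimal preparation time, prefactor included, for indistinguishable atoms with a fixed onsite interaction. The usual argument based on the growth of fluctuations gives only half of this time. We derive the missing factor of two and show that three wells suffice to attain it.

***Theoretical framework.*** We consider $N$ bosons in $L$ wells, with $L$ fixed and

$$
\hat H(t)=\frac U2\sum_{i=1}^L\hat a_i^\dagger\hat a_i^\dagger\hat a_i\hat a_i+\sum_{i,j=1}^L h_{ij}(t)\,\hat a_i^\dagger\hat a_j . \tag{1}
$$

Here $U>0$. A protocol is a piecewise continuous Hermitian matrix $h(t)$, $0\le t\le T$, which may depend on $N$ and has no amplitude constraint. The initial state is a condensate $\varphi^{\otimes N}$, and the fidelity is $F=|\langle\mathrm{NOON}|\psi(T)\rangle|^2$. For three wells we take, as in Ref. [2], the initial state $|0,N,0\rangle$ and the target $(|N,0,0\rangle+|0,0,N\rangle)/\sqrt2$.

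We measure energies in units of $NU$ and use the time $\tau=NUt/\hbar$. Equation (1) is then the case $w=w_0=\sum_i|ii\rangle\langle ii|$ of

$$
\hat H[w,h]=\frac1N\sum_{k<l}w^{(kl)}+\sum_k h^{(k)}, \tag{2}
$$

where $w$ is Hermitian on the symmetric two-particle space. The mean-field equation is $i\dot\varphi=\partial E/\partial\bar\varphi$, with

$$
E(\varphi)=\tfrac12\langle\varphi\varphi|w|\varphi\varphi\rangle+\langle\varphi|h|\varphi\rangle .
$$

We call such functions on $\mathbb{CP}^{L-1}$ *two-body energies*.

Pairs of atoms leave the condensate at a rate governed by $\Lambda(w)=\max|\langle vv|w|\varphi\varphi\rangle|$, the maximum running over orthonormal $\varphi,v$. The numbers $\bar v_i\varphi_i$ sum to zero and their moduli sum to at most one, so none exceeds $1/2$ in modulus. Hence

$$
\Lambda(w_0)\le\max\sum_i|\bar v_i\varphi_i|^2\le\tfrac12 \tag{3}
$$

for every $L$.

Let $\hat n_\varphi$ count the atoms outside the orbital $\varphi$. A bounded family of vectors is *$\gamma$-localized at $\varphi$* if, for some $C$, its component with $\hat n_\varphi>CN^{1-2\gamma}$ is $O(N^{-\infty})$, that is, smaller than every power of $1/N$.

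**Lemma 1.** Let $w(\tau)$ be bounded uniformly in $N$, with $\Lambda(w)\le1/2$, and let $0<\gamma<\gamma'<1/2$. Under Eq. (2), a condensate stays $\gamma$-localized at the mean-field solution $\varphi(\tau)$, uniformly in $h$ and in $\tau\le(1-2\gamma')\ln N$.

Thus $\tau=\ln N$ is the shortest possible Ehrenfest time, the time at which a condensate can become macroscopically spread.

***Results.*** A NOON state requires two Ehrenfest times.

**Theorem.**

(a) For every $L\ge2$, any sequence of protocols with $F\to1$ satisfies
$$\liminf_{N\to\infty}\frac{NUT}{\hbar\ln N}\ge2 .$$
This remains true for a time-dependent interaction with $|U(t)|\le U$.

(b) For every $L\ge3$, there is a sequence of protocols with constant $U$, with $F\to1$, and with
$$T=(2+o(1))\,\frac{\hbar\ln N}{NU}. \tag{4}$$

Complete proofs are in the Supplemental material. We describe the mechanisms here.

For part (a), apply Lemma 1 forward from the initial state and backward from the two NOON components. In a protocol shorter than two Ehrenfest times, the state would consist of at most two narrow packets at every instant. Now consider the first moment at which the fluctuations of some one-body observable become much larger than these packets, while still being small. At that moment the rescaled observable converges to a nonconstant polynomial $P$ in the initial bosonic operators. The two-packet structure gives $P$ an eigenvector with finitely many excitations. On the other hand, repeated commutation with $P$ must annihilate every creation and annihilation operator. These two properties are incompatible.

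For part (b), we regard the three wells as the components of a spin-1 condensate [11], with

$$
\hat S_z=\hat n_1-\hat n_3,\qquad \hat S_+=\hat S_x+i\hat S_y=\sqrt2\,(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_3).
$$

Let $|m\rangle$, $|m|\le N$, be the multiplet of total spin $N$. A function $f(\theta)=\sum_mf_me^{im\theta}$ on the circle defines the state

$$
\Phi[f]=\sum_{|m|\le N}f_m|m\rangle . \tag{5}
$$

Fix a small $\delta>0$ and put $\sigma=N^{-\delta}$. Let $g\propto e^{\cos\theta/\sigma^2}$ be normalized in $L^2(d\theta/2\pi)$, and let $g_\pm(\theta)=g(\theta\mp\pi/2)$. The protocol is

$$
|0,N,0\rangle\ \xrightarrow{\text{stretch}}\ \Phi[g]\ \xrightarrow{\text{split}}\ \frac{\Phi[g_+]+\Phi[g_-]}{\sqrt2}\ \xrightarrow{\text{compress}}\ |\mathrm{NOON}\rangle . \tag{6}
$$

The first stage widens the condensate from $N^{-1/2}$ to $\sigma$, at an unstable fixed point whose rate nearly saturates Eq. (3). The last stage compresses both packets simultaneously, at two such fixed points. Each lasts less than $\ln N$.

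The middle stage lasts $O(\delta\ln N)$ and uses the third well. On the states (5), $\hat S_+/N$ acts as $e^{i\theta}$ and $4\hat a_1^\dagger\hat a_3/N$ acts as $e^{2i\theta}$. Two-body Hamiltonians can therefore transport $f$ along velocity fields containing both harmonics. The first harmonic alone generates only Möbius maps of the circle. The two together approximate every orientation-preserving diffeomorphism, and so can turn one Gaussian into two.

The pattern of squeezing, separating, and unsqueezing follows Yin [9]. Splitting toward two attracting points appears in the three-body model of Ref. [8]. Transport approximations for collective spins are used in Ref. [10], and reshaping a wave function by diffeomorphisms is the method of Beauchard and Pozzoli [12].

The proofs also give the minimal time for a one-body observable to acquire a variance, and hence a quantum Fisher information, of order $N^2$. That time is $(1+o(1))\,\hbar\ln N/(NU)$, half of Eq. (4). In the two-well problem of Ref. [7], part (a) shows that the factor multiplying $T_c$ cannot fall below 2 in the limit of large $N$ and vanishing infidelity.

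***Conclusion.*** The minimal time for creating a NOON state with vanishing infidelity in three or more wells is $2\hbar\ln N/(NU)$ to leading order. No choice of one-body control improves on it, whether counterdiabatic, periodic, or numerically optimized.

The result is asymptotic. We give no convergence rate, and the optimal protocol uses strong, rapid pulses with independent control of both links and of the site energies. We therefore claim no practical advantage over Ref. [2] for a handful of atoms. The optimal constants for exactly two wells, and for a fixed nonzero infidelity, remain open.

### References

[1] L. Pezzè, A. Smerzi, M. K. Oberthaler, R. Schmied, and P. Treutlein, Rev. Mod. Phys. **90**, 035005 (2018).
[2] S. Dengis, S. Wimberger, and P. Schlagheck, arXiv:2406.17545.
[3] S. Dengis, S. Wimberger, and P. Schlagheck, arXiv:2506.01948.
[4] S. Dengis, N. Dupont, P. Schlagheck, and N. Goldman, arXiv:2606.29509.
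[5] K. Mølmer and A. Sørensen, Phys. Rev. Lett. **82**, 1835 (1999).
[6] A. Micheli, D. Jaksch, J. I. Cirac, and P. Zoller, Phys. Rev. A **67**, 013607 (2003).
[7] M. Lapert, G. Ferrini, and D. Sugny, arXiv:1106.2316.
[8] X. Zhang, Z. Hu, and Y.-C. Liu, arXiv:2311.04560.
[9] C. Yin, arXiv:2406.10336; see also arXiv:2509.25345.
[10] L. Shou, T. C. Mooney, T. Upadhyaya, and A. V. Gorshkov, arXiv:2608.26241.
[11] C. K. Law, H. Pu, and N. P. Bigelow, Phys. Rev. Lett. **81**, 5257 (1998); M. Koashi and M. Ueda, Phys. Rev. Lett. **84**, 1066 (2000).
[12] K. Beauchard and E. Pozzoli, arXiv:2410.02383.
[13] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).
[14] N. Khaneja, R. Brockett, and S. J. Glaser, Phys. Rev. A **63**, 032308 (2001).
[15] A. Agrachev and Yu. Sachkov, *Control Theory from the Geometric Viewpoint* (Springer, 2004).
[16] M. Bordemann, E. Meinrenken, and M. Schlichenmaier, Commun. Math. Phys. **165**, 281 (1994); L. Charles and L. Polterovich, St. Petersburg Math. J. **29**, 177 (2018).
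[17] C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, 1971).
[18] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

---

## Supplemental material

All limits refer to $N\to\infty$. Constants may depend on fixed parameters but not on $N$. For an $L\times L$ matrix $A$ we write $\hat x(A)=N^{-1}\sum A_{ij}\hat a_i^\dagger\hat a_j$, so that

$$
[\hat x(A),\hat x(B)]=N^{-1}\hat x([A,B]). \tag{S1}
$$

Expanding $\hat x(A)$ in a basis containing $\varphi$ shows that, if $\psi$ is $\gamma$-localized at $\varphi$,

$$
\|(\hat x(A)-\langle\varphi|A|\varphi\rangle)\psi\|\le CN^{-\gamma}\|\psi\|+O(N^{-\infty}). \tag{S2}
$$

### Growth of the condensate depletion

We prove Lemma 1 with Pickl's counting method [13], keeping the sharp rate. Let $\hat b_0$ annihilate the orbital $\varphi(\tau)$, and let $\hat b_j$, $j\ge1$, annihilate an orthonormal basis of its complement.

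For any function $f$ of $\hat n=\hat n_{\varphi(\tau)}$ we have $\partial_\tau\langle f\rangle=i\langle[\hat B,f]\rangle$, where $\hat B$ is $\hat H$ minus the second-quantized mean-field Hamiltonian. The control $h$ cancels in $\hat B$. The parts of $\hat B$ that raise $\hat n$ by one and by two are

$$
\hat B_1=\sum_jw_{j0,00}\,\hat b_j^\dagger\Big(\frac{\hat b_0^\dagger\hat b_0}N-1\Big)\hat b_0+\frac1N\sum_{jkl}w_{jk,l0}\,\hat b_j^\dagger\hat b_k^\dagger\hat b_l\hat b_0,
$$

$$
\hat B_2=\frac1{2N}\sum_{jk}w_{jk,00}\,\hat b_j^\dagger\hat b_k^\dagger\hat b_0^2 ,
$$

with $j,k,l\ge1$.

On the sector $\hat n=n$, we have $\|\hat B_1\|\le C(n+1)^{3/2}/\sqrt N$. By Takagi's factorization, the basis can be chosen to make the symmetric matrix $w_{jk,00}$ diagonal. Its entries are then at most $\Lambda\le1/2$ in modulus. For unit vectors $\chi,\psi$ in the sectors $n+2$ and $n$,

$$
\sum_j|\langle\psi|\hat b_j^2|\chi\rangle|\le\sum_j\|\hat b_j^\dagger\psi\|\,\|\hat b_j\chi\|\le n+L+1 .
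$$

Therefore $\|\hat B_2\|\le(n+L+1)/4$ on the sector $n$.

Take $f(n)=[\min(n,n_c)+\ln N]^m$, with $n_c=N/\ln^2N$ and $m$ a fixed integer. Let $p_n$ be the probability of $\hat n=n$. Then

$$
|\partial_\tau\langle f\rangle|\le\sum_{r=1,2}\ \sum_{n<n_c}[f(n+r)-f(n)]\,\|\hat B_r\|_n\,(p_n+p_{n+r}).
$$

The coefficient of $p_n+p_{n+r}$ is at most $Cf(n)/\ln N$ for $r=1$. For $r=2$ it is at most $\frac m2(1+C/\ln N)f(n)$. Since $f$ is nondecreasing,

$$
\partial_\tau\langle f\rangle\le(m+C/\ln N)\langle f\rangle .
$$

Hence $\langle f\rangle\le C(e^\tau\ln N)^m$ for $\tau\le\ln N$. For $\tau\le(1-2\gamma')\ln N$, Markov's inequality bounds the probability of $\hat n>N^{1-2\gamma}$ by $C(N^{2\gamma-2\gamma'}\ln N)^m$. As $m$ is arbitrary, the lemma follows. ∎

### Lower bound on the creation time

Suppose part (a) fails. Along a subsequence we then have $F\to1$ with durations $\tau_N\le(2-8\delta)\ln N$, for some $0<\delta<1/8$. We will pass to further subsequences finitely many times.

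**Step 1: at most two packets.** Apply Lemma 1 with $\gamma'=2\delta$ and $\gamma=3\delta/2$. For $\tau\le\tau_N/2$, the state is $\gamma$-localized. For $\tau\ge\tau_N/2$, evolve the two NOON components backward. The state is then within $o(1)$ of a sum of two $\gamma$-localized vectors. Equation (S2) gives the following property.

> (★) At any time, any bounded Hermitian $\hat x(A)$ takes values within $o(N^{-\delta})$ of at most two points, with probability tending to one.

**Step 2: equations of motion and notation.** Let $g_\alpha$ be an orthonormal basis of the Hermitian matrices. Let $u(\tau)$ be the one-particle propagator of $h$, and let $X_\alpha(\tau)$ be the Heisenberg operator of $\hat x(ug_\alpha u^\dagger)$. The interaction equals $\frac N2\sum_i\hat x(|i\rangle\langle i|)^2$ up to a constant. Equation (S1) therefore gives the exact equations

$$
\dot X_\alpha=\sum_{\beta,\beta'}Q_{\alpha\beta\beta'}(\tau)X_\beta X_{\beta'} . \tag{S3}
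$$

The coefficients are real, symmetric in $\beta,\beta'$, and bounded in terms of $L$ alone. For real numbers $x_\alpha$, Eq. (S3) is a commutator equation for the matrix $\sum x_\alpha g_\alpha$, so it conserves $\sum x_\alpha^2$.

Identify the Hilbert space with the sector $\hat n\le N$ of the Fock space of the $L-1$ initially empty modes $b_i$. The initial state is the vacuum $|0\rangle$. Let $\Pi_m$ project onto $\hat n\le m$, and call a vector *finite* if it lies in the range of some $\Pi_m$. We use three conventions.

- A *polynomial* is a noncommutative polynomial whose degree is independent of $N$ and whose coefficients are bounded by a power of $N$.
- $A\simeq_KB$ means $\|(A-B)\Pi_m\|=O(N^{-K})$ for every fixed $m$.
- A family $A$ is *regular* if $\|A\|$ is bounded by a power of $N$ and, for every $K$, $A\simeq_K$ some polynomial in the $b_i,b_i^\dagger$.

If $A$ is regular, then for all $m,K$ there is an $m'$ with $\|(1-\Pi_{m'})A\Pi_m\|=O(N^{-K})$. Projectors can thus be inserted between regular factors at a cost below any prescribed power of $1/N$. It follows that polynomials in regular families are regular. It also follows that, if regular families converge on finite vectors to fixed polynomials in $b,b^\dagger$, their products converge to the corresponding products.

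The $X_\alpha(0)$ are regular. Indeed, $\hat b_0^\dagger\hat b_i$ becomes $\sqrt{N-\hat n}\,b_i$, and the square root can be Taylor expanded.

Let $\Gamma=\Gamma(L)$ be the constant specified in Step 3. Divide $[0,\tau_N]$ into a fixed number $J$ of equal intervals $[\tau_j,\tau_{j+1}]$, with $e^{\Gamma(\tau_{j+1}-\tau_j)}\le N^{\delta/4}$. We prove by induction on $j$:

- **(i)** For every $K$, every polynomial in $X(\tau_j)$ is $\simeq_K$ a polynomial in $X(0)$, and conversely. In particular, $X(\tau_j)$ is regular.
- **(ii)** $\|(X_\alpha(\tau_j)-\langle X_\alpha(\tau_j)\rangle)\Pi_m\|=O(N^{-\delta})$ for all $\alpha$ and $m$, the expectation being taken in $|0\rangle$.

Both hold for $j=0$. For $j=J$, statement (ii) says that all $\hat x(A)$ have vanishing variance in the final state. This contradicts $F\to1$, because the population fraction of an occupied well has variance $1/4$ in a NOON state. It remains to carry out the induction.

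**Step 3: statement (i) at $j+1$.** Let $x(\tau)$ be the scalar solution of Eq. (S3) with $x(\tau_j)=\langle X(\tau_j)\rangle$. Put $Y=X-x$, so that $\|Y_\alpha\|\le2$. The list $Y^{[r]}$ of all ordered products $Y_{\alpha_1}\cdots Y_{\alpha_r}$ obeys

$$
\partial_\tau Y^{[r]}=M_rY^{[r]}+Q_rY^{[r+1]} . \tag{S4}
$$

Here $M_r,Q_r$ are scalar matrices. Their maximum row sums satisfy $\|M_r\|+2\|Q_r\|\le r\Gamma$, with $\Gamma$ depending only on $L$.

Fix $m$ and let $y_r=\max\|Y_{\alpha_1}\cdots Y_{\alpha_r}\Pi_m\|$. By (ii) and insertion of projectors, $y_r(\tau_j)=O(N^{-r\delta})$. Since $y_{r+1}\le2y_r$, Gronwall's inequality gives $y_r=O(N^{-3r\delta/4})$ throughout $[\tau_j,\tau_{j+1}]$.

Iterate Duhamel's formula for Eq. (S4) $R$ times, starting from either end of the interval. This expresses $Y^{[r]}$ at the other end as a polynomial of degree below $r+R$ in the starting operators. On $\Pi_m$, the remainder is at most

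$$
C(\ln N)^R\,N^{(r+R)\delta/4}\sup_\tau y_{r+R}=O\big((\ln N)^RN^{-(r+R)\delta/2}\big).
$$

Any order $K$ is thus reached with an $R$ independent of $m$. Combined with (i) at $j$, this proves (i) at $j+1$.

**Step 4: statement (ii) at $j+1$.** Now let $Y_\alpha=X_\alpha(\tau_{j+1})-\langle X_\alpha(\tau_{j+1})\rangle$. Choose normal-ordered polynomials $P_\alpha(b,b^\dagger)\simeq_1Y_\alpha$, and let $\nu$ be the largest modulus of their coefficients. If $\nu\le N^{-\delta}$ along a subsequence, (ii) holds along it. We assume instead that $\nu>N^{-\delta}$ for all large $N$, and derive a contradiction.

Along a subsequence, and for a suitable $\alpha$, the regular family $B=Y_\alpha/\nu$ converges on finite vectors to a nonzero polynomial $P$. This $P$ is symmetric on finite vectors. It is not constant, since $\langle0|P|0\rangle=0$.

*$P$ has a finite eigenvector.* All moments of $B$ in the vacuum converge to those of $P$. The distributions of $B$ are therefore tight, with uniformly integrable powers. By (★) and $\nu>N^{-\delta}$, a limiting distribution is supported on at most two real points $c_\pm$. Hence

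$$
(P-c_+)(P-c_-)|0\rangle=0 .
$$

Either $(P-c_-)|0\rangle$ or $|0\rangle$ is then a nonzero finite vector $\xi$ with $P\xi=c\xi$.

*Repeated commutators with $P$ vanish.* The operator $\sqrt{1-\hat n/N}\,b_i$ is a polynomial in $X(0)$. By (i) at $j+1$, it is $\simeq_1$ a polynomial $A$ in $X(\tau_{j+1})$. This $A$ is regular and converges to $b_i$. Writing $\mathrm{ad}_B=[B,\cdot\,]$, we conclude that $\mathrm{ad}_B^kA$ converges on finite vectors to $\mathrm{ad}_P^kb_i$.

By Eq. (S1), each commutator with $B$ preserves the degree in $X(\tau_{j+1})$ and supplies a factor $1/(N\nu)\le N^{\delta-1}$. Thus

$$
\|\mathrm{ad}_B^kA\|=O(N^{C-k(1-\delta)}),
$$

where the exponent $C$ does not depend on $k$. For large $k$ we obtain $\mathrm{ad}_P^kb_i=0$, and likewise $\mathrm{ad}_P^kb_i^\dagger=0$.

*Contradiction.* We have $(P-c)^kb_i\xi=(\mathrm{ad}_P^kb_i)\xi=0$. Since $P$ is symmetric and preserves finite vectors, this implies $(P-c)b_i\xi=0$. The same holds for $b_i^\dagger$, and for every finite eigenvector with eigenvalue $c$. These eigenvectors therefore form a nonzero space invariant under all $b_i,b_i^\dagger$. Such a space contains all finite vectors. Hence $P=c$, a contradiction.

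This completes the induction and proves part (a). ∎

### Control and semiclassical tools

From now on $L=3$; any further wells are left empty. Call $w$ *admissible* if it lies in the convex hull of the operators $(V\otimes V)w_0(V\otimes V)^\dagger$, $V\in U(3)$, up to a term $A\otimes1+1\otimes A$. Such a term does not contribute to $\Lambda$. Every admissible $w$ therefore has $\Lambda(w)\le1/2$.

**Lemma 2.** At fixed $N$, evolution under an admissible $\hat H[w,h]$ can be approximated arbitrarily well by Eq. (1), with arbitrarily little extra time. Moreover, every $w$ becomes admissible after multiplication by a small positive constant independent of $N$.

*Proof.* This is averaging by fast controls [14]. Nearest-neighbor hopping and site energies generate $U(3)$, so strong pulses implement any $V$ in negligible time. The Trotter formula then gives convex combinations. Terms $A\otimes1+1\otimes A$ can be absorbed into $h$.

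The space of all $w$ decomposes under $SU(3)$ as $\mathbf 1\oplus\mathbf 8\oplus\mathbf{27}$, and the absorbable terms form $\mathbf 1\oplus\mathbf 8$. The image of $w_0$ in the irreducible $\mathbf{27}$ is nonzero. Its orbit spans that space and has Haar mean zero. No nonzero linear functional can then be nonnegative on the orbit, so zero is interior to its convex hull. ∎

Every two-body Hamiltonian is thus available, with either sign, at a constant slowdown. Below, a polynomial on $\mathbb{CP}^2$ means a polynomial in the $\bar\varphi_i\varphi_j$, and a $K$-jet is a Taylor expansion to order $K$.

**Lemma 3.** Prescribe $K$-jets of canonical maps at two distinct points of $\mathbb{CP}^2$, with distinct images. Some finite composition of flows of two-body energies has exactly these jets.

*Proof.* The complexified Poisson Lie algebra generated by two-body energies is $SU(3)$ invariant. For $u=\bar\varphi_1\varphi_3$,

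$$
\{u|\varphi_1|^2,u^l\}=-il\,u^{l+1}.
$$

The algebra thus contains every $u^l$. These are extremal weight vectors of all irreducible components of the polynomials on $\mathbb{CP}^2$, so the algebra contains all polynomials.

Polynomials interpolate arbitrary finite jets at two points. Their Hamiltonian fields therefore span the tangent spaces of the finite-dimensional manifold of pairs of canonical $K$-jets with distinct images. This manifold is connected, since the space of image pairs, the group $Sp(4,\mathbb R)$, and the group of jets tangent to the identity are connected. By the Chow-Rashevskii theorem [15], the flows of a bracket-generating family act transitively on a connected manifold. ∎

We also use Berezin-Toeplitz quantization $\mathrm{Op}(f)$, with $\{\varphi_i,\bar\varphi_j\}=-i\delta_{ij}$. It sends a monomial with $l$ factors $\varphi$ and $l$ factors $\bar\varphi$ to the antinormally ordered product of $\hat a$'s and $\hat a^\dagger$'s, divided by $(N+3)\cdots(N+l+2)$. It preserves positivity and satisfies $\mathrm{Op}(f)^\dagger\mathrm{Op}(f)\le\mathrm{Op}(|f|^2)$. In operator norm, uniformly on bounded sets of smooth functions [16],

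$$
\begin{aligned}
\mathrm{Op}(f)\mathrm{Op}(f')&=\mathrm{Op}(ff')+O(1/N),\\
-iN[\mathrm{Op}(f),\mathrm{Op}(f')]&=\mathrm{Op}(\{f,f'\})+O(1/N).
\end{aligned}\tag{S5}
$$

Reordering gives $\hat H[w,h]=N\mathrm{Op}(E)+\mathrm{Op}(E')$, with $E'$ a bounded two-body energy. Hence

$$
i[\hat H,\mathrm{Op}(f)]=\mathrm{Op}(\{f,E\})+O(1/N). \tag{S6}
$$

For an evolution $W$ with $N$-independent controls and duration, and with classical map $\kappa$, integration gives

$$
W^\dagger\mathrm{Op}(f)W=\mathrm{Op}(f\circ\kappa)+O(1/N). \tag{S7}
$$

Finally, let $r$ denote the distance from a point $\varphi_0$, and suppose $f=O(r^k)$. Then $|f|^2\le C(1-|\langle\varphi_0|\varphi\rangle|^2)^k$, whose quantization is at most $C[(\hat n_{\varphi_0}+k+1)/N]^k$. If $\psi$ is $\gamma$-localized at $\varphi_0$, it follows that

$$
\|\mathrm{Op}(f)\psi\|\le CN^{-k\gamma}\|\psi\|+O(N^{-\infty}). \tag{S8}
$$

For the condensate itself this holds with $\gamma=1/2$. A quantized polynomial changes $\hat n_{\varphi_0}$ by a bounded amount, so it preserves localization.

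### Specific protocol that attains the bound

**Step 1: two unstable fixed points.** Set $s=(\varphi_1+\varphi_3)/\sqrt2$, $d=(\varphi_1-\varphi_3)/\sqrt2$, and $c=\varphi_2$. For small $k>0$, consider

$$
E_k=\tfrac12\sum_i|\varphi_i|^4+\tfrac12(|c|^2-|d|^2)-k\,\mathrm{Re}(\bar s^2c^2).
$$

In the gauge $s>0$, the variables $c,d$ are canonical and

$$
E_k=\tfrac14+\tfrac34|c|^4-\tfrac12|d|^2+(1-|c|^2-|d|^2)\big[(\mathrm{Re}\,d)^2-k\,\mathrm{Re}(c^2)\big].
$$

There are two symmetry-related fixed points, $d=0$ and $c=\pm\sqrt\rho$, with $\rho=2k/(3+4k)$. The Hessian does not mix $c$ and $d$. It is positive definite in $c$, and the quadratic part in $d$ is

$$
(\tfrac12-\rho+k\rho)(\mathrm{Re}\,d)^2-(\tfrac12-k\rho)(\mathrm{Im}\,d)^2 .
$$

The instability rate is the geometric mean of the two bracketed coefficients.

By Lemma 2 and convexity, $E=E_k/(1+Ck)$ is admissible for a suitable constant $C$. At both fixed points, its linearized flow has eigenvalues $\pm\lambda$ and $\pm i\omega$, with $\omega>0$ and $\lambda=\frac12-O(k)$.

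Define $\tau_1$ by $e^{\lambda\tau_1}=\sigma\sqrt N$. Given $\delta$, fix $k$ so small that $\tau_1\le(1-9\delta/5)\ln N$. Put $\gamma=3\delta/4$ and fix an integer $K\ge1/\gamma$.

The numbers $\lambda$ and $i\omega$ are rationally independent. Birkhoff's theorem [17] therefore gives, near each fixed point, canonical coordinates $q,p\in\mathbb R$ and $z\in\mathbb C$, with $\{q,p\}=1$ and $\{z,\bar z\}=-i$, in which

$$
E=\text{const}+\lambda qp+\omega|z|^2+R(qp,|z|^2)+O(r^{K+1}).
$$

Here $R$ is a polynomial without constant or linear terms. Replace $q,p,z$ by polynomials on $\mathbb{CP}^2$ with the same $K$-jets. For $u=q,p,z$ we then have

$$
\{u,E\}=(\mu_u+R_u)u+O(r^K),\qquad \mu_u=\lambda,\,-\lambda,\,-i\omega, \tag{S9}
$$

with polynomials $R_u=O(r^2)$.

**Step 2: coordinates on the circle.** Write $\varphi_j=\sqrt{I_j}\,e^{i\alpha_j}$ and define

$$
\theta=\frac{\alpha_3-\alpha_1}2,\quad G=I_1-I_3,\quad\beta=\alpha_2-\frac{\alpha_1+\alpha_3}2,\quad\zeta=I_2-\frac12+\frac{i\beta}2 .
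$$

Since $\{I_j,\alpha_j\}=1$, the variables $(\theta,G,\zeta)$ are canonical near the circle $\varphi=(e^{-i\theta}/2,\,1/\sqrt2,\,e^{i\theta}/2)$, on which $G=\zeta=0$.

The classical symbol of $\hat S_z/N$ is $G$. Near $\theta=0$, that of $\hat S_y/N$ is $\theta+O(r^2)$. We also need the $\theta$-independent function

$$
\begin{aligned}
\eta&=\bar\varphi_2^2(\varphi_2^2-2\varphi_1\varphi_3)=I_2^2-I_2\sqrt{(1-I_2)^2-G^2}\,e^{-2i\beta}\\
&=\zeta+O(|\zeta|^2+G^2).
\end{aligned}\tag{S10}
$$

**Step 3: stretching.** Let $e_+=|N,0,0\rangle$ and $e_-=|0,0,N\rangle$.

**Lemma 4.** There is an admissible evolution $W$, of duration $\tau_1+O(1)$, such that $We_\pm=e^{i\vartheta_\pm}\Phi[g_\pm]+o(1)$ for some phases $\vartheta_\pm$.

*Proof.* Take $W=W_2\,e^{-i\hat H\tau_1}W_1$, where $\hat H$ has the energy $E$ of Step 1. Lemmas 2 and 3 provide $W_1,W_2$ of fixed duration, with the following classical maps.

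- $\kappa_1$ sends wells 1 and 3 to the two fixed points. Near well 1, $\big((q+ip)/\sqrt2,\,z\big)\circ\kappa_1=(\bar\varphi_1\varphi_2,\bar\varphi_1\varphi_3)+O(r^2)$. Near well 3 the same holds with $1\leftrightarrow3$.
- $\kappa_2$ sends the fixed points to $\theta=\pm\pi/2$ on the circle, with $(\theta\mp\pi/2,G,\zeta)\circ\kappa_2=(q,p,z)+O(r^{K+1})$.

We treat each branch separately. By Lemma 1 with $\gamma'=7\delta/8$, it stays $\gamma$-localized at its classical position throughout $W$.

*The long evolution.* Let $\psi(\tau)=e^{-i\hat H\tau}W_1e_\pm$, and for $u=q,p,z$ set

$$
\chi_u(\tau)=\sqrt N\,e^{-\mu_u\tau}e^{i\hat H\tau}\mathrm{Op}(u)\psi(\tau).
$$

The operator $\mathrm{Op}(\bar\varphi_1\varphi_j)$ annihilates $e_+$ for $j\ne1$, and similarly for $e_-$. Equations (S7) and (S8) thus give $\chi_u(0)=O(1)$, while $\chi_q(0)+i\chi_p(0)$ and $\chi_z(0)$ are $o(1)$.

Equations (S5), (S6), (S8), and (S9), with $K\gamma\ge1$ and $|e^{-\mu_u\tau}|\le\sigma\sqrt N$, give

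$$
\|\dot\chi_u\|\le CN^{-2\gamma}\|\chi_u\|+C\sigma .
$$

As $\tau_1\le\ln N$, we obtain $\chi_u(\tau_1)=\chi_u(0)+o(1)$. For $\psi_1=\psi(\tau_1)$ this means

$$
\begin{gathered}
\|(\sigma^{-1}\mathrm{Op}(q)+iN\sigma\mathrm{Op}(p))\psi_1\|=o(1),\\
\|\mathrm{Op}(p)\psi_1\|=O\big(1/(N\sigma)\big),\qquad\|\mathrm{Op}(z)\psi_1\|=o(N^{-1/2}).
\end{gathered}\tag{S11}
$$

By Eq. (S5), also $\|\mathrm{Op}(\bar z)\psi_1\|=O(N^{-1/2})$.

*Transfer to the circle.* Let $\psi=e^{\pm i\pi\hat S_z/2}W_2\psi_1$, which is localized at $\theta=0$. Use Eqs. (S7), (S8), and (S11), noting that $N^{-2\gamma}/\sigma\to0$. They give

$$
\Big\|\Big(\frac{\hat S_y}{N\sigma}+i\sigma\hat S_z\Big)\psi\Big\|=o(1),\qquad\|\hat S_z\psi\|=O(1/\sigma). \tag{S12}
$$

By Eq. (S10), the pullback of $\eta$ equals $z$, plus multiples of $z,\bar z,p$ with polynomial coefficients of order $r$, plus $O(r^K)$. The same estimates therefore give $\|\mathrm{Op}(\eta)\psi\|=o(N^{-1/2})$.

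*Projection onto the multiplet.* Put $\hat Z=\hat a_2^2-2\hat a_1\hat a_3$. Then $\mathrm{Op}(\eta)=\hat a_2^{\dagger2}\hat Z/N^2+O(1/N)$. The vector $\hat Z\psi/N$ is localized at a point with $I_2=1/2$, so Eq. (S2) yields

$$
\|\hat a_2^{\dagger2}\hat Z\psi\|\ge\|\hat n_2\hat Z\psi\|\ge\tfrac N4\|\hat Z\psi\|-O(N^{-\infty}).
$$

Thus $\|\hat Z\psi\|^2=o(N)$.

For spin-1 bosons, $\hat Z^\dagger\hat Z=N(N+1)-\hat{\mathbf S}^2$, and the total spin takes the values $N,N-2,\dots$, each once [11]. The kernel of $\hat Z^\dagger\hat Z$ is therefore the spin-$N$ multiplet, and its gap is $4N-2$. Hence $\psi=\Phi[f]+o(1)$, where $\Phi[f]$ is the projection of $\psi$ onto the multiplet and $f_m=0$ for $|m|>N$. This projection commutes with the spin, so $\Phi[f]$ also obeys Eq. (S12).

*Identification of $f$.* On the multiplet, $\hat S_z$ acts as $-i\partial_\theta$, and

$$
\hat S_+|m\rangle=N\,[1+O((1+|m|)/N)]\,|m+1\rangle . \tag{S13}
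$$

Since $\|f'\|=O(1/\sigma)$, the operator $\hat S_y/N$ acts on $f$ as $\sin\theta$, with error $O(1/(N\sigma))$. This error includes the truncation at $|m|=N$. Equation (S12) becomes $\|Df\|=o(1)$, with $D=\sigma\partial_\theta+\sigma^{-1}\sin\theta$.

The kernel of $D$ is spanned by $g$, and

$$
D^\dagger D=-\sigma^2\partial_\theta^2+\sigma^{-2}\sin^2\theta-\cos\theta .
$$

By the harmonic approximation theorem [18], its low eigenvalues converge, as $\sigma\to0$, to those of the oscillators at the two zeros of $\sin\theta$. These are $0,2,4,\dots$ at $\theta=0$ and $2,4,\dots$ at $\theta=\pi$. The gap thus tends to 2, so $f=e^{i\vartheta}g+o(1)$. Rotating back proves the lemma. ∎

**Step 4: transport on the circle.** Let $v(\theta)=\sum_{|l|\le2}v_le^{il\theta}$ be real. Let $V_v(\ell)$ be the unitary propagator of

$$
\partial_\ell f=-vf'-\tfrac12v'f .
$$

Set $\hat D_0=N$, $\hat D_1=\hat S_+$, $\hat D_2=4\hat a_1^\dagger\hat a_3$, and $\hat D_{-l}=\hat D_l^\dagger$. The Hamiltonian

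$$
\hat H_v=\frac1{2N}\sum_lv_l(\hat S_z\hat D_l+\hat D_l\hat S_z)
$$

has the form (2) with $N$-independent $w$. By Lemma 2 it is available at a constant slowdown.

**Lemma 5.** With $C$ depending only on $v$, and $H^2$ the Sobolev norm,

$$
\|e^{-i\hat H_v\ell}\Phi[f]-\Phi[V_v(\ell)f]\|\le CN^{-1/2}e^{C|\ell|}\|f\|_{H^2}.
$$

*Proof.* The multiplet states have the real expansion

$$
|m\rangle=\binom{2N}{N+m}^{-1/2}\sum_{n_1-n_3=m}\sqrt{\frac{2^{n_2}N!}{n_1!\,n_2!\,n_3!}}\;|n_1,n_2,n_3\rangle .
$$

It follows that $\hat a_1|m\rangle_N=A_N(m)|m-1\rangle_{N-1}$ and $\hat a_3|m\rangle_N=A_N(-m)|m+1\rangle_{N-1}$, where

$$
A_N(m)^2=\frac{(N+m)(N+m-1)}{4N-2}.
$$

Consequently,

$$
\langle m+2|\hat D_2|m\rangle=4A_N(m+2)A_N(-m),\qquad
\|\hat D_2|m\rangle\|^2=16A_N(-m)^2\,[1+A_{N-1}(m+1)^2].
$$

Set $|m\rangle=0$ for $|m|>N$. These formulas, Eq. (S13), and the symmetry $1\leftrightarrow3$ give

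$$
\|N^{-1}\hat D_l|m\rangle-|m+l\rangle\|^2\le C(1+|m|)/N
$$

for $|m|\le N/2$. For larger $|m|$ the bound is trivial.

For fixed $l$, the errors for different $m$ lie in different eigenspaces of $\hat S_z$ and are orthogonal. Hence

$$
\|\hat H_v\Phi[f]+i\Phi[vf'+\tfrac12v'f]\|\le CN^{-1/2}\|f\|_{H^2}.
$$

Differentiating the transport equation twice gives $\|V_v(\ell)f\|_{H^2}\le Ce^{C|\ell|}\|f\|_{H^2}$. Duhamel's formula completes the proof. ∎

**Step 5: splitting.** Let $V=V_v(\delta\ln N)$ with $v=\sin\theta\cos\theta$. This flow multiplies $\tan\theta$ by $1/\sigma$. Up to $o(1)$ in $L^2$, $g$ is a Gaussian of width $\sigma$ in $\tan\theta$, and $g_\pm$ are Gaussians of width $\sigma$ in $\cot\theta$. Therefore, in $L^2$,

$$
Vg\to f_0,\qquad V^{-1}\frac{g_++g_-}{\sqrt2}\to f_1,
$$

where $f_0,f_1$ are nonnegative unit vectors independent of $N$ and $\delta$. Under $f_0^2$, which is supported on $|\theta|<\pi/2$, the variable $u=\tan\theta$ has density $e^{-u^2}/\sqrt\pi$. Under $f_1^2$, the half circles $(0,\pi)$ and $(-\pi,0)$ have equal weight, and $\cot\theta$ has this same density on each.

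For every $\varepsilon>0$, some finite product $V_\varepsilon$ of propagators $V_v(\ell)$ satisfies $\|V_\varepsilon f_0-f_1\|<\varepsilon$. To see this, note that

$$
[e^{i\theta}\partial_\theta,\,e^{il\theta}\partial_\theta]=i(l-1)e^{i(l+1)\theta}\partial_\theta .
$$

The fields with $|l|\le2$ thus generate all trigonometric vector fields. By the product and commutator formulas for flows, their flows approximate in $C^1$ the flow of any smooth time-dependent field. They therefore approximate any orientation-preserving diffeomorphism of the circle.

Now approximate $f_0,f_1$ by smooth, strictly positive unit vectors. The map that matches the cumulative distributions of their squares is such a diffeomorphism, and it transports one vector into the other. The action of diffeomorphisms on $L^2$ is strongly continuous in the $C^1$ topology, which proves the claim.

It follows that

$$
\Big\|VV_\varepsilon Vg-\frac{g_++g_-}{\sqrt2}\Big\|\le\varepsilon+o(1).
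$$

Since $\|g\|_{H^2}=O(N^{2\delta})$, Lemma 5 implements this sequence on $\Phi[g]$ with error $O(N^{-1/2+C_0\delta})$, in a time $C_0\delta\ln N+O(1)$. The constant $C_0$ depends only on the field $\sin\theta\cos\theta$. The error therefore vanishes for small $\delta$.

**Step 6: compression and total time.** Let $W^{\mathsf T}$ be the transpose of $W$ in the Fock basis. Transposition reverses the order of the stages and transposes each $w$ and $h$. Since $w_0$ is real, it preserves admissibility. Thus $W^{\mathsf T}$ takes the same time as $W$ and needs no change in the sign of $U$.

Complex conjugation exchanges $\Phi[g_+]$ and $\Phi[g_-]$. Lemma 4 therefore gives

$$
W^{\mathsf T}\Phi[g_\mp]=e^{i\vartheta_\pm}e_\pm+o(1).
$$

The complete protocol is as follows.

1. Move all atoms to well 1 with a one-body pulse.
2. Apply $W$, then $e^{i\pi\hat S_z/2}$. This gives $\Phi[g]$ up to a phase.
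3. Implement $VV_\varepsilon V$.
4. Apply $W^{\mathsf T}$.
5. Remove the relative phase $\vartheta_+-\vartheta_-$ with a pulse on the energy of well 1.

The final state is within $\varepsilon+o(1)$ of the NOON state, up to a global phase. The duration is at most $(2+C_0\delta)\ln N+C_{\delta,\varepsilon}$. By Lemma 2, Eq. (1) realizes the sequence with arbitrarily small additional error and time. Letting $\delta$ and $\varepsilon$ tend to zero sufficiently slowly with $N$ gives $F\to1$ in a time at most $(2+o(1))\ln N$. Together with part (a), this proves part (b). ∎

Finally, stop the protocol after the first factor $V$. This produces $\Phi[f_0]+o(1)$ in a time at most $(1+C_0\delta)\ln N+O(1)$. In that state, the variance of $\hat S_y/N$ tends to $\int\sin^2\theta\,f_0^2\,d\theta/2\pi>0$. Conversely, Lemma 1 and Eq. (S2) exclude any one-body variance of order $N^2$ for $\tau\le(1-2\gamma')\ln N$, for every $\gamma'>0$. Heisenberg scaling is therefore first reached at $\tau=(1+o(1))\ln N$, as stated in the main text.
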